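\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{The BRST Complex of Classical and Quantum Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A BFV model describes the reduction of a Poisson algebra by a coisotropic ideal through the cohomology of its BRST complex. M\"uller-Lennert proved that this complex is unique up to quasi-isomorphism for the polynomial algebra of a symplectic vector space, and left the quantum analogue open. We prove existence and uniqueness, in characteristic zero, for every associative algebra with a Poisson bracket satisfying $ab-ba=\hbar\{a,b\}$ and every right ideal closed under the bracket. This covers all Poisson algebras and all their quantizations, with no assumption of regularity, finiteness, flatness or completeness. Any two models are stably equivalent, and the BRST complex is unique up to a contractible space of choices. We deduce that a classical BRST charge can be quantized if and only if the constraint ideal can, and that its quantizations are classified by those of the ideal.
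\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A gauge system in Hamiltonian form consists of a Poisson algebra $P$ and an ideal $J\subset P$ of constraints that is closed under the bracket. Its observables form the Poisson algebra $(P/J)^J$. The method of Batalin, Fradkin and Vilkovisky \cite{fv,bv,bf,ht} adjoins ghost variables to $P$ and recovers the observables as the degree zero cohomology of a differential $\{R,-\}$. The resulting BRST complex is then used for quantization.

Kostant and Sternberg \cite{ks} treated regular Hamiltonian group actions, where the ghosts come from a Koszul complex. For singular constraints they come from a Tate resolution \cite{tate} of $P/J$, and there are usually infinitely many. The charge $R$ still exists \cite{fhst,stasheff}, but its construction involves infinitely many choices. Independence of these choices was studied under regularity assumptions in \cite{fhst,stasheff}, and for coisotropic submanifolds by Sch\"atz \cite{schaetz}.

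M\"uller-Lennert \cite{ml} removed the regularity assumptions on $J$. Adapting the stable equivalences of Felder and Kazhdan \cite{fk}, he showed that all BRST complexes of $J$ are quasi-isomorphic when $P=\R[V]$ for a symplectic vector space $V$. His proof lifts an isomorphism of Tate resolutions to a Poisson isomorphism by a generating function in Darboux coordinates. For the same $P$ he quantized the charge when the second BRST cohomology vanishes, and proved uniqueness on a fixed Tate resolution when the first vanishes. He left open how to compare the quantum complexes of different Tate resolutions \cite[section 8.3.6]{ml}.

In this note we prove one theorem that covers the classical and the quantum problem. We replace $P$ by any associative algebra $A$ with a Poisson bracket such that $ab-ba=\hbar\{a,b\}$, and $J$ by any right ideal closed under the bracket. The parameter $\hbar$ may be zero, nilpotent, formal or invertible, and $A$ need not be Noetherian. We show that BFV models exist and that any two are stably equivalent. We also show that the comparison is canonical. The models form a contractible category, and all stable equivalences between two models induce the same isomorphism in cohomology.

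Our proof does not begin by comparing the resolutions. We match the two charges directly, one ghost degree at a time, by three shears along trivial variables. This is a Hamiltonian form of the matrix argument of Fitting and Schanuel for comparing presentations of a module. The shears converge for degree reasons, so they are available for every $A$ and every $\hbar$.

We then apply the theorem to a deformation quantization $A$ of $P$. The quantum master equation is solvable precisely when $J$ deforms flatly to a right ideal of $A$, and this ideal classifies the solutions. No cohomology group is required to vanish. We also quantize the Poisson automorphisms that were the obstacle in \cite{ml}. Two examples show that the deformed ideal cannot be omitted from the data: if only $J$ is given, both existence and uniqueness fail.

Several related ideas appear elsewhere. Our algebras are the $\mathbb{BD}_1$-algebras used by Safronov \cite{safronov} in his treatment of reduction. There and in \cite{pridham}, quantized coisotropic structures are described by differential operators whose order is controlled by $\hbar$, as is the differential $\delta$ below. Sevostyanov \cite{sevostyanov} generalized the quantum BRST complex to the endomorphism complex of a resolution and computed its cohomology by $\Ext$ groups. For invertible $\hbar$ our complexes are of this kind. Deformed constraint ideals occur in the BRST quantization of moment maps \cite{bhw}; see \cite{herbig} for singular moment maps. Pi\v{s}talo \cite{pistalo} proved uniqueness up to homotopy for BV-type resolutions of Lie--Rinehart pairs.

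\section{BFV Models}

Throughout, $\K$ is a field of characteristic zero. Unless indicated otherwise, $\otimes$, $\Sym$ and $\Hom$ are taken over $\K$.

\begin{defi}
An \emph{$\hbar$-Poisson algebra} is a unital associative $\K[\hbar]$-algebra $A$ with a $\K[\hbar]$-bilinear Lie bracket such that
\[
\{a,bc\}=\{a,b\}c+b\{a,c\},\qquad ab-ba=\hbar\{a,b\}.
\]
A \emph{coisotropic ideal} is a right ideal $J\subset A$ with $\{J,J\}\subset J$.
\end{defi}

Graded and differential graded $\hbar$-Poisson algebras are defined by the Koszul sign rule. If $\hbar$ acts as $0$, we recover Poisson algebras and their coisotropic ideals. If $\hbar$ acts as $1$, we get all associative algebras and all right ideals.

A \emph{quantization} of a Poisson algebra $P$ is an $\hbar$-adically complete $\hbar$-Poisson algebra $A$ without $\hbar$-torsion such that $A/\hbar A=P$. A \emph{quantization} of an ideal $J\subset P$ is a right ideal $\JJ\subset A$ with image $J$ such that $A/\JJ$ has no $\hbar$-torsion. It is coisotropic, because $\hbar\{a,b\}=ab-ba\in\JJ$ for $a,b\in\JJ$.

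Fix an $\hbar$-Poisson algebra $A$. Let $M$ be a negatively graded vector space. We say it has \emph{finite type} if its homogeneous components are finite-dimensional, but we do not assume this. Set
\[
S=S(M)=\Sym(M),\qquad T=T(M)=S\otimes A.
\]
Choose an ordered homogeneous basis $e_i$ of $M$, the \emph{antighosts}, and dual variables $e_i^*$ of opposite degrees, the \emph{ghosts}. For a monomial $e^{*\alpha}$ in the ghosts, let $|\alpha|$ be its degree and $\ell(\alpha)$ its number of factors. Let $\partial^\alpha$ be the corresponding monomial in the derivatives $\partial/\partial e_i$. Define $X=X(M)=\bigoplus_nX^n$, where $X^n$ consists of all formal sums
\[
x=\sum_\alpha x_\alpha e^{*\alpha},\qquad x_\alpha\in T^{n-|\alpha|}.
\]
We identify $x$ with the linear map $S\to T$ given by $s\mapsto\sum_\alpha x_\alpha\,(\partial^\alpha s)|_{e=0}$. Thus $X^n$ is the space of all linear maps $S\to T$ of degree $n$. We give it the topology of pointwise convergence, with $T$ discrete.

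The space $X$ is a graded $\hbar$-Poisson algebra containing $A$. One has $\{e_i^*,e_j\}=\delta_{ij}$ and $\{e_i,e_j\}=\{e_i^*,e_j^*\}=0$, and the new variables have zero bracket with $A$. The construction is given in appendix \ref{sec:app}.

Let $x_{(p)}$ be the part of $x$ of \emph{ghost degree} $|\alpha|=p$. Let $\FF^p=\FF^pX$ consist of the $x$ with $x_{(q)}=0$ for $q<p$, and put $I=\FF^1$. Then $X^n\subset\FF^n$ and $X/I=T$. For $r\in X^1$, the map $d_r=\{r,-\}$ preserves $I$ and induces a map $\delta$ on $T$; see lemma \ref{lem:delta}.

\begin{defi}
A \emph{BFV model} for $(A,J)$ is a pair $(M,r)$ with $r\in X(M)^1$ such that
\begin{enumerate}
\item $\{r,r\}=0$,
\item $H^j(T,\delta)=0$ for $j\neq0$,
\item $\delta T^{-1}=J$, so that $H^0(T,\delta)=A/J$.
\end{enumerate}
We call $r$ its \emph{charge} and $(X(M),d_r)$ its \emph{BRST complex}.
\end{defi}

For $\hbar=0$ and $M$ of finite type this is the definition of \cite{ml}, up to the signs of the ghosts.

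We compare models in two ways. An \emph{isomorphism over $A$} is an isomorphism $\Phi:X(M)\to X(M')$ of graded $\hbar$-Poisson algebras that is a homeomorphism in each degree and satisfies $\Phi(a)\equiv a\pmod I$ for $a\in A$. For a negatively graded space $Z$ with basis $z_k$, let $\tilde Z$ have basis $z_k,w_k$, where $\deg w_k=\deg z_k-1$. The \emph{trivial model} on $\tilde Z$ has charge $\sigma=\sum_kz_kw_k^*$.

\begin{defi}
A \emph{stable equivalence} from $(M,r)$ to $(M',r')$ consists of trivial models $(\tilde Z,\sigma)$ and $(\tilde Z',\sigma')$ and an isomorphism $X(M\oplus\tilde Z)\to X(M'\oplus\tilde Z')$ over $A$ that maps $r+\sigma$ to $r'+\sigma'$.
\end{defi}

For a graded subspace $M\subset U$, we call $x\in X(U)$ \emph{tangent} to $M$ if it maps $S(M)$ into $T(M)$. It then has a restriction $x|_M\in X(M)$.

\begin{defi}
An \emph{embedding} of models $(M,r)\to(U,u)$ is an injective map $M\to U$ of graded vector spaces such that $u$ is tangent to $M$ and $u|_M=r$.
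\end{defi}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ be an $\hbar$-Poisson algebra and $J\subset A$ a coisotropic ideal.
\begin{enumerate}
\item BFV models for $(A,J)$ exist. If $A$ is right Noetherian, there is one of finite type.
\item Any two models are stably equivalent, and their BRST complexes are quasi-isomorphic as differential graded $\hbar$-Poisson algebras. If both models have finite type, trivial models of finite type suffice.
\item The category of models and embeddings has contractible nerve. The BRST complexes extend to a commutative diagram of quasi-isomorphisms indexed by the simplices of this nerve. Hence any two of them are canonically isomorphic in the homotopy category. Every stable equivalence induces this canonical isomorphism.
\end{enumerate}
\end{thm}

The homotopy category is obtained from differential graded $\hbar$-Poisson algebras by inverting the quasi-isomorphisms. To form the nerve, we bound $\dim M$ by an arbitrary infinite cardinal that is at least $\dim_\K A$.

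For $\hbar=0$, existence goes back to \cite{fhst,stasheff}. The uniqueness statement of \cite[theorem 2]{ml} is the case of (2) in which $\hbar=0$, $A=\R[V]$ is symplectic and the models have finite type. The main new points are the passage to arbitrary $\hbar$ and part (3). The latter is new already in the setting of \cite{ml}.

\section{Existence}\label{sec:existence}

From here to the end of section \ref{sec:cohomology} we fix $A$ and $J$. We use the formula
\begin{equation}\label{eq:bracket}
\{x,y\}=\{x,y\}_A+x\tr y-(-1)^{\deg x\deg y}\,y\tr x
\end{equation}
from the appendix. The first term applies the bracket of $A$ to the coefficients. The term $x\tr y$ contracts one or more ghosts of $x$ with antighosts of $y$. By lemma \ref{lem:filtration}, for $x\in\FF^p$ and $y\in\FF^qX^m$,
\begin{equation}\label{eq:est}
\{x,y\}_A\in\FF^{p+q},\qquad xy,\ x\tr y\in\FF^{\max(q,\,p+m)}.
\end{equation}

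\subsection{The Differential $\delta$}

For $u\in X^1$ define a map of right $A$-modules
\[
\delta_u:T\to T,\qquad \delta_u(t)=\sum_{\alpha\neq0}\hbar^{\ell(\alpha)-1}u_\alpha\,\partial^\alpha t.
\]
Its restriction to $T^{-p}$ depends only on $u$ modulo $\FF^{p+1}$, and $\delta_u(m)=u(m)$ for $m\in M$. We write $\delta$ when $u$ is understood. The composite $\delta\circ y=\sum_\beta\delta(y_\beta)e^{*\beta}$ applies $\delta$ to the coefficients of $y\in X$.

\begin{lem}\label{lem:delta}
Let $u\in X^1$, $q\geq0$ and $p\geq1$.
\begin{enumerate}
\item If $y\in\FF^q$, then $\{u,y\}\equiv\delta\circ y\pmod{\FF^{q+1}}$.
\item If $v\in\FF^pX^1$, then $\{u+v,u+v\}\equiv\{u,u\}+2\,\delta\circ v\pmod{\FF^{p+1}}$.
\item If $\{u,u\}\in\FF^{p+1}$, then $\delta^2=0$ on $T^{-p}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:est}, both $\{u,y\}_A$ and $y\tr u$ lie in $\FF^{q+1}$. The remaining term $u\tr y$ is congruent to $\delta\circ y$ by lemma \ref{lem:filtration}. This proves (1). Part (2) follows, since $\{v,v\}\in\FF^{p+1}$ by \eqref{eq:est}. For $t\in T^{-p}$, part (1) and the Jacobi identity give $2\delta^2t\equiv\{\{u,u\},t\}\pmod I$. Under the assumption of (3), the right side lies in $I$ by \eqref{eq:est}.
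\end{proof}

\subsection{Approximate Charges}

Given $u\in X^1$, put
\[
B_1=J,\qquad B_p=\ker(\delta:T^{1-p}\to T^{2-p})\quad\text{for }p\geq2.
\]
The module $B_p$ depends only on $u$ modulo $\FF^p$. We call $u=u_{(1)}+\dots+u_{(p)}$ an \emph{approximate charge of order $p$} if $\{u,u\}\in\FF^{p+1}$ and $\delta T^{-q}=B_q$ for $1\leq q\leq p$. These conditions involve only antighosts of degree at least $-p$ and their ghosts. An element of $X^1$ is the charge of a model if and only if all its truncations are approximate charges.

\begin{lem}\label{lem:obstruction}
Let $p\geq2$, let $u$ be an approximate charge of order $p-1$, and put $\omega=\frac12\{u,u\}_{(p)}$. Then $\omega$ takes values in $B_{p-1}$. For $v\in X^1$ of ghost degree $p$, we have $\{u+v,u+v\}\in\FF^{p+1}$ if and only if $\delta\circ v=-\omega$. In that case $\delta_{u+v}T^{-p}\subset B_p$.
\end{lem}
\begin{proof}
For $p=2$ the coefficients of $u$ lie in $J$. Hence $\{u,u\}=\{u,u\}_A$ has coefficients in $J$. For $p>2$, the identity $\{u,\{u,u\}\}=0$ and lemma \ref{lem:delta}(1) give $\delta\circ\omega=0$. The other claims are parts (2) and (3) of that lemma.
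\end{proof}

\subsection{Recursive Construction}

We use the recursion of \cite{fhst,stasheff} with two changes. For $\hbar\neq0$ all terms of the charge contribute to $\delta$, so the resolution has to be built together with the charge. We also adjoin the whole space of cycles at each step, which removes all choices.

\begin{thm}\label{thm:join}
Let $(M_1,r_1),\dots,(M_k,r_k)$ be models, where $k\geq0$. There is a model $(U,u)$ with $U=M_1\oplus\dots\oplus M_k\oplus N$ in which each $(M_i,r_i)$ is embedded. It is functorial with respect to embeddings of the $(M_i,r_i)$.
\end{thm}
\begin{proof}
We construct $N^{-p}$ and $u_{(p)}$ by induction. We require that $u_{(1)}+\dots+u_{(p)}$ be an approximate charge of order $p$, and that $u_{(p)}$ agree with $r_i$ on $S(M_i)^{-p}$. The space $N^{-p}$ will be a copy of the vector space $B_p$, and $u_{(p)}$ will restrict to the identification $N^{-p}\to B_p$. These rules determine $u_{(1)}$. It is an approximate charge because $X^2\subset\FF^2$.

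Let $p\geq2$, and let $u$ be the approximate charge of order $p-1$ obtained so far. It determines $B_p$, hence $N^{-p}$, and the element $\omega$ of lemma \ref{lem:obstruction}. The identification $h:B_{p-1}\to N^{1-p}\subset T^{1-p}$ satisfies $\delta h=\id$. The grading of $S(U)$ by the numbers of factors from $M_1,\dots,M_k,N$ gives a decomposition
\[
S(U)^{-p}=\bigoplus_iS(M_i)^{-p}\oplus N^{-p}\oplus D,
\]
where $D$ is the sum of the remaining components. We have prescribed $u_{(p)}$ on all summands except $D$. On $D$ we set $u_{(p)}=-h\circ\omega$.

We claim that $\delta\circ u_{(p)}=-\omega$. On $D$ this holds by construction, and on $N^{-p}$ both sides vanish. On $S(M_i)^{-p}$ it follows from lemma \ref{lem:obstruction} applied to the truncations of $r_i$, because restriction to $M_i$ preserves brackets by lemma \ref{lem:tangent}. So $u+u_{(p)}$ solves the master equation modulo $\FF^{p+1}$, and its differential maps $T^{-p}$ into $B_p$. It already maps $N^{-p}$ onto $B_p$. This completes the induction.

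Now let embeddings $M_i\subset M_i'$ be given. Suppose that $N\subset N'$ in degrees greater than $-p$ and that $u'$ restricts to $u$ in ghost degrees less than $p$. Then $B_p\subset B_p'$, which defines $N^{-p}\subset N'^{-p}$. Moreover $D\subset D'$, the map $h'$ restricts to $h$, and $\omega'$ restricts to $\omega$. Hence $u'_{(p)}$ restricts to $u_{(p)}$. The resulting embedding $U\subset U'$ is compatible with composition.
\end{proof}

The case $k=0$ gives a model that depends on no choices. If $A$ is right Noetherian, we modify this case. We take for $N^{-p}$ a finite-dimensional subspace of $B_p$ that generates it as a module, and for $h$ any linear section of $\delta:T^{1-p}\to B_{p-1}$. The same induction yields a model of finite type. This proves theorem \ref{thm:main}(1).

\section{Properties}

We first replace the BRST complex by a smaller complex. For a graded subspace $M_0\subset M$ define
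\[
C(M_0)^n=\Hom(S(M_0)^{-n},A/J),\qquad \pi_{M_0}:X(M)\to C(M_0).
\]
Here $\pi_{M_0}$ restricts $x\in X^n$ to $S(M_0)^{-n}$, where it has values in $A$, and reduces modulo $J$.

\begin{rem}\label{rem:approx}
Let $Q$ be a complex with a complete descending filtration that starts at $Q$. If $H^n(\gr^pQ)=0$ for all $p$, then $H^n(Q)=0$. Indeed, subtracting coboundaries moves a cocycle into higher and higher filtration degree, and the sum of the primitives converges.
\end{rem}

\begin{lem}\label{lem:small}
For a model $(M,r)$, the kernel of the surjection $\pi_M$ is an acyclic subcomplex. Hence $C(M)$ inherits a differential, and $\pi_M$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
By lemma \ref{lem:delta}(1), $\gr^pX=\Hom(S^{-p},T)$ with differential $\delta\circ(-)$. Since $\delta T^{-1}=J$, the kernel of $\pi_M$ in degree $n$ is
\[
\FF^{n+1}X^n+d_r(\FF^nX^{n-1}).
\]
These spaces form a subcomplex. Let $x+d_ry$ be a cocycle written in this form. Then $d_rx=0$. As $H^n(\gr^pX)=0$ for $p>n$, remark \ref{rem:approx} gives $x=d_rx'$ with $x'\in\FF^{n+1}X^{n-1}$. The primitive $x'+y$ lies in $\FF^nX^{n-1}\subset\ker\pi_M$.
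\end{proof}

\begin{lem}\label{lem:difference}
Let $(M,r)$ and $(M,r')$ be models with $r\equiv r'\pmod{\FF^p}$, where $p\geq1$. Then $(r'-r)_{(p)}$ takes values in $B_p=\delta_rT^{-p}=\delta_{r'}T^{-p}$.
\end{lem}
\begin{proof}
For $p=1$ both $r_{(1)}$ and $r'_{(1)}$ take values in $J$. For $p\geq2$ the two differentials agree on $T^{1-p}$. Lemma \ref{lem:delta}(2) with $v=r'-r$ gives $\delta_r\circ v_{(p)}=0$.
\end{proof}

\begin{lem}\label{lem:transport}
An isomorphism $\Phi:X(M)\to X(M')$ over $A$ preserves the filtration. If $(M,r)$ is a model for $(A,J)$, then so is $(M',\Phi r)$.
\end{lem}
\begin{proof}
The space $\FF^p$ is the closure of the left ideal generated by the elements of degree at least $p$, so it is preserved. The induced bijection $T(M)\to T(M')$ is the identity on $A$ and intertwines $\delta_r$ with $\delta_{\Phi r}$.
\end{proof}

\section{Uniqueness}

Sections \ref{sec:trivial} to \ref{sec:stable} prove theorem \ref{thm:main}(2), in a form relative to a common submodel. We use the relative form in section \ref{sec:embeddings} to show that embeddings induce quasi-isomorphisms. Part (3) then follows in section \ref{sec:canonical} from the functoriality in theorem \ref{thm:join}.

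\subsection{Trivial BFV Models}\label{sec:trivial}

The next lemma extends the corresponding statements of \cite{fk,ml}, with the same homotopy.

\begin{lem}\label{lem:trivial}
Let $(M,r)$ be a model and $(\tilde Z,\sigma)$ a trivial model. Then $(M\oplus\tilde Z,r+\sigma)$ is a model. The inclusion $\iota:X(M)\to X(M\oplus\tilde Z)$ is a quasi-isomorphism. So is the linear projection $\mathrm{pr}$ in the opposite direction, which deletes all terms containing a new variable.
\end{lem}
\begin{proof}
Formula \eqref{eq:bracket} gives $\{r,\sigma\}=\{\sigma,\sigma\}=0$. The new differential on $T(M)\otimes S(\tilde Z)$ is the sum of $\delta_r$ and $\sum_kz_k\,\partial/\partial w_k$. The second factor has cohomology $\K$, so we obtain a model.

Regard elements of $X(M\oplus\tilde Z)$ as series in the new variables with coefficients in $X(M)$. Then $d_r$ acts on the coefficients. By \eqref{eq:bracket} there are signs $\varepsilon_k$ such that
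\[
d_\sigma=\sum_k\Big(z_k\frac{\partial}{\partial w_k}+\varepsilon_kw_k^*\frac{\partial}{\partial z_k^*}\Big).
\qquad\text{Put}\qquad
\tau=\sum_k\Big(w_k\frac{\partial}{\partial z_k}+\varepsilon_kz_k^*\frac{\partial}{\partial w_k^*}\Big).
\]
The operator $d_{r+\sigma}\tau+\tau d_{r+\sigma}$ multiplies each term by its number of new variables. The complex is the direct sum of $X(M)$ and $\ker(\mathrm{pr})$. On the second summand this null-homotopic operator is invertible, so that summand is acyclic.
\end{proof}

\subsection{Shears}

Let $U=L\oplus Z$, with bases $e_i$ of $L$ and $z_k$ of $Z$. We call $c\in X(U)^0$ a \emph{shear of level $p\geq1$} if it has ghost degree $p$ and one of the forms
\[
c=\sum_kt_kz_k^*\quad\text{with }t_k\in T(L),\qquad\qquad
c=\sum_\alpha\zeta_\alpha e^{*\alpha}\quad\text{with }\zeta_\alpha\in Z.
\]
It remains a shear when $L$ is enlarged.

\begin{lem}\label{lem:shear}
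Let $c$ be a shear of level $p$ and $\ad_c=\{c,-\}$. Then $\exp\ad_c$ is an automorphism over $A$. It is the identity on $X^n/\FF^{p-|n|}$ for all $n$, and for $s\in X^1$,
\[
(\exp\ad_c)\,s\equiv s-\delta_s\circ c\pmod{\FF^{p+1}}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:est}, $\ad_c$ preserves each $\FF^q$ and maps $X^n$ into $\FF^{p-|n|}$. Give the $z_k$ weight $1$, the $z_k^*$ weight $-1$, and $A$ and all other variables weight $0$. Then $\ad_c$ is homogeneous of weight $1$ or $-1$. A term that survives in $X^n/\FF^q$ has at most $q$ ghosts and $q+|n|$ antighosts. So only finitely many weights occur in this quotient, and $\ad_c$ is nilpotent on it. Hence $\exp(\pm\ad_c)$ are defined, continuous and mutually inverse. They preserve product and bracket because $\ad_c$ is a derivation of both. The rearrangement of series needed here is justified by \eqref{eq:est}.

Put $y=\delta_s\circ c\in\FF^pX^1$. By lemma \ref{lem:delta}(1), $\{c,s\}\equiv-y\pmod{\FF^{p+1}}$. The terms $\{c,y\}_A$ and $c\tr y$ lie in $\FF^{p+1}$ by \eqref{eq:est}. The ghosts of $y$ are ghosts of $c$, and none of these is dual to an antighost of $c$. Thus $y\tr c=0$, and $\ad_c^js\in\FF^{p+1}$ for $j\geq2$.
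\end{proof}

\begin{rem}\label{rem:product}
Let $g_1,g_2,\dots$ be automorphisms over $A$ such that $g_p$ is the identity on $X^n/\FF^{p-|n|}$ for all $n$. Then the products $g_p\cdots g_1$ and their inverses are eventually constant on each $X^n/\FF^q$. Hence $\lim g_p\cdots g_1$ is an automorphism over $A$.
\end{rem}

\begin{lem}\label{lem:relative}
Let $c$ be a shear that vanishes on $S(M_0)$ for a graded subspace $M_0\subset U$, and let $g=\exp\ad_c$. Then $\pi_{M_0}\circ g=\pi_{M_0}$. If $x$ is tangent to $M_0$, then so is $gx$, and $(gx)|_{M_0}=x|_{M_0}$.
\end{lem}
\begin{proof}
Use a basis that extends a basis of $M_0$, and let $x\in X^n$. Then $c\tr x\in\FF^{n+1}$ vanishes on $S(U)^{-n}$. Each term of $\{c,x\}_A$ and of $x\tr c$ contains a whole ghost monomial of $c$, so it vanishes on $S(M_0)$. Thus $\pi_{M_0}\circ\ad_c=0$. The second claim follows from lemma \ref{lem:tangent}, since $c$ is tangent to $M_0$ with restriction zero.
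\end{proof}

\subsection{Stable Equivalence}\label{sec:stable}

The following lemma is the main step of the proof.

\begin{lem}\label{lem:step}
Let $(M,r)$ and $(M,r')$ be models with $r\equiv r'\pmod{\FF^p}$, where $p\geq1$. Assume that $r$ and $r'$ agree on $S(M_0)$ for a graded subspace $M_0\subset M$. Then there are a trivial model $(\tilde Z,\sigma)$, with $Z$ concentrated in degree $-p$ and $\dim Z\leq\dim S(M)^{-p}$, and shears $c_1,c_2,c_3$ of level $p$ that vanish on $S(M_0)$, such that
\[
\exp\ad_{c_3}\exp\ad_{c_2}\exp\ad_{c_1}(r+\sigma)\equiv r'+\sigma\pmod{\FF^{p+1}}.
\]
\end{lem}
\begin{proof}
Extend a basis of $M_0$ to a basis of $M$. Write $(r'-r)_{(p)}=\sum_\alpha v_\alpha e^{*\alpha}$, where $\alpha$ runs over the monomials of $S(M)^{-p}$ that are not in $S(M_0)$. Let $Z$ have one basis vector $z_\alpha$ for each such $\alpha$. The ghosts $w_\alpha^*$ have degree $p+1$, so $\sigma\in\FF^{p+1}$. By lemma \ref{lem:difference} there are $t_\alpha,t'_\alpha\in T(M)^{-p}$ with
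\[
\delta_rt_\alpha=v_\alpha=\delta_{r'}t'_\alpha.
\]
Define
\[
c_1=-\sum_\alpha t_\alpha z_\alpha^*,\qquad
c_2=-\sum_\alpha z_\alpha e^{*\alpha},\qquad
c_3=\sum_\alpha t'_\alpha z_\alpha^*.
\]
Put $s_0=r+\sigma$ and $s_i=(\exp\ad_{c_i})s_{i-1}$. We apply lemma \ref{lem:shear} three times, recalling that $\delta_s$ in degree $-p$ depends only on $s$ modulo $\FF^{p+1}$. With congruences modulo $\FF^{p+1}$, we find in turn
\begin{align*}
\delta_{s_0}t_\alpha&=v_\alpha,& s_1&\equiv r+\sum_\alpha v_\alpha z_\alpha^*,\\
\delta_{s_1}z_\alpha&=v_\alpha,& s_2&\equiv s_1+\sum_\alpha v_\alpha e^{*\alpha}\equiv r'+\sum_\alpha v_\alpha z_\alpha^*,\\
\delta_{s_2}t'_\alpha&=v_\alpha,& s_3&\equiv s_2-\sum_\alpha v_\alpha z_\alpha^*\equiv r'+\sigma.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:stable}
Any two models $(M,r)$ and $(M',r')$ are related by a stable equivalence $\Phi$. If both have finite type, the trivial models can be taken of finite type. If a model $(M_0,r_0)$ is embedded in both, we can arrange that $\pi_{M_0}\circ\Phi=\pi_{M_0}$.
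\end{thm}
\begin{proof}
If no common submodel is given, put $M_0=0$. In either case $r$ and $r'$ are tangent to $M_0$ with the same restriction. Write $M=M_0\oplus L$ and $M'=M_0\oplus L'$. Starting from $Y^0=Y'^0=0$, define
\[
Y^{-p}=L'^{-p}\oplus Y'^{1-p},\qquad Y'^{-p}=L^{-p}\oplus Y^{1-p}.
\]
In degree $-p$, both $L\oplus\tilde Y$ and $L'\oplus\tilde Y'$ are isomorphic to $Y^{-p}\oplus Y'^{-p}$. After adding these trivial models we may therefore assume $M=M'$, with the same subspace $M_0$.

Put $U_1=M$, $u_1=r$ and $u_1'=r'$. Suppose $(U_p,u_p)$ and $(U_p,u'_p)$ are models that agree modulo $\FF^p$ and are tangent to $M_0$ with the same restriction. Lemma \ref{lem:step} gives a trivial model $(\tilde Z_p,\sigma_p)$ and a product $g_p$ of three exponentials. Set
\[
U_{p+1}=U_p\oplus\tilde Z_p,\qquad u_{p+1}=g_p(u_p+\sigma_p),\qquad u'_{p+1}=u'_p+\sigma_p.
\]
By lemmas \ref{lem:transport} and \ref{lem:relative}, these satisfy the same assumptions with $p+1$ in place of $p$.

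Let $Z=\bigoplus_pZ_p$ and $\sigma=\sum_p\sigma_p$. The space $Z$ has finite type if $M$ has. We form the exponentials defining $g_p$ in $X(M\oplus\tilde Z)$, where they fix $\sigma_q$ for $q>p$. Then
\[
g_p\cdots g_1(r+\sigma)=u_{p+1}+\sum_{q>p}\sigma_q\equiv r'+\sigma\pmod{\FF^{p+1}}.
\]
By remark \ref{rem:product}, $\Phi=\lim g_p\cdots g_1$ is an automorphism over $A$. It maps $r+\sigma$ to $r'+\sigma$, and it preserves $\pi_{M_0}$ by lemma \ref{lem:relative}.
\end{proof}

Together with lemma \ref{lem:trivial}, this proves theorem \ref{thm:main}(2).

\subsection{Embeddings}\label{sec:embeddings}

For a chain $M_0\subset\dots\subset M_n$ of embedded models, let $X(M_0|\cdots|M_n)$ consist of the elements of $X(M_n)$ that are tangent to every $M_i$. It contains the charge, so by lemma \ref{lem:tangent} it is a differential graded $\hbar$-Poisson subalgebra. Restriction maps it homomorphically to the algebra of any subchain. We obtain a commutative diagram indexed by the simplices of the nerve, with the BRST complexes at the vertices.

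\begin{lem}\label{lem:chains}
All maps in this diagram are quasi-isomorphisms.
\end{lem}
\begin{proof}
First consider one embedding $M\subset U$. The quotient of $X(U)$ by $X(M|U)$ is the complex $\Hom(S(M),T(U)/T(M))$. Its filtration by ghost degree is complete, and the differential on the associated graded is $\delta\circ(-)$. Both $T(M)$ and $T(U)$ resolve $A/J$, so $T(U)/T(M)$ is acyclic. By remark \ref{rem:approx}, the inclusion $X(M|U)\to X(U)$ is a quasi-isomorphism.

Apply theorem \ref{thm:stable} to $U$ and $M$ with common submodel $M$. It shows that $\pi_M:X(U)\to C(M)$ equals the composite
\[
X(U)\xrightarrow{\ \iota\ }X(U\oplus\tilde Z)\xrightarrow{\ \Phi\ }X(M\oplus\tilde Z')\xrightarrow{\ \mathrm{pr}\ }X(M)\xrightarrow{\ \pi_M\ }C(M).
\]
This is a quasi-isomorphism by lemmas \ref{lem:small} and \ref{lem:trivial}. The two maps $X(M|U)\to C(M)$, through $X(U)$ and through $X(M)$, coincide. Hence the surjection $X(M|U)\to X(M)$ is a quasi-isomorphism, and its kernel is acyclic.

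For a longer chain, $X(M_0|\cdots|M_n)\to X(M_0|\cdots|M_{n-1})$ is surjective and has the same kernel as $X(M_{n-1}|M_n)\to X(M_{n-1})$. So the restriction from any chain to its first term is a quasi-isomorphism. By the two-out-of-three property, the restriction to $X(M_0|M_i)$ is one as well, and hence so is the restriction to $X(M_i)$. The same property now gives the claim for every subchain.
\end{proof}

\subsection{The Canonical Isomorphism}\label{sec:canonical}

Fix a model $(M_*,r_*)$. Theorem \ref{thm:join}, applied to $(M,r)$ and $(M_*,r_*)$, defines an endofunctor $F$ of the category of models. It comes with natural embeddings
\[
M\longrightarrow F(M)\longleftarrow M_*.
\]
A natural transformation induces a homotopy on nerves \cite[\S1]{quillen}. So the identity of the nerve is homotopic to a constant map, and the nerve is contractible.

An embedding $j:M\to U$ defines an isomorphism $[j]$ in the homotopy category through the diagram $X(M)\leftarrow X(M|U)\to X(U)$. Lemma \ref{lem:chains} for chains of three models gives $[j'j]=[j'][j]$. A functor that inverts all arrows factors through the fundamental groupoid of the nerve \cite[\S1]{quillen}. Therefore all zigzags of embeddings between two models give the same isomorphism $\kappa$. The next theorem completes the proof of theorem \ref{thm:main}.

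\begin{thm}\label{thm:rigid}
Every stable equivalence induces $\kappa$.
\end{thm}
\begin{proof}
The map $\iota$ of lemma \ref{lem:trivial} takes values in $X(M|M\oplus\tilde Z)$ and is a section of the restriction to $X(M)$. So $\iota$ induces $\kappa$. It remains to consider models $(M,r)$ and $(M',r')$ and an isomorphism $\Phi:X(M)\to X(M')$ over $A$ with $\Phi r=r'$.

Let $(U,u)=F(M)$, where $U=M\oplus M_*\oplus N$, and put $U'=M'\oplus M_*\oplus N$. By lemma \ref{lem:extension}, $\Phi$ extends to an isomorphism $\Psi:X(U)\to X(U')$ over $A$ that fixes the variables of $M_*$ and $N$. By lemma \ref{lem:transport}, $(U',\Psi u)$ is a model.

For a summand $Y$, let $I_Y$ be the closed left ideal generated by the ghosts of $Y$. It consists of the series in which every term contains such a ghost. We have
\[
X(M|U)=X(M)\oplus I_{M_*\oplus N},\qquad X(M_*|U)=X(M_*)\oplus I_{M\oplus N},
\]
and in both cases restriction is the projection to the first summand. The same holds for $U'$.

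The map $\Psi$ preserves $I_{M_*\oplus N}$. So it maps $X(M|U)$ to $X(M'|U')$ and induces $\Phi$ on restrictions. It also maps $I_{M\oplus N}$ to $I_{M'\oplus N}$, because $\Phi$ preserves $I$. Since $\Phi(a)-a\in I_{M'}$ for $a\in A$, we have $\Psi x\equiv x\pmod{I_{M'}}$ for all $x\in X(M_*)$. So $\Psi$ maps $X(M_*|U)$ to $X(M_*|U')$ and induces the identity on restrictions.

In particular the inclusions $j':M'\to U'$ and $j_*':M_*\to U'$ are embeddings of models. Let $j$ and $j_*$ be the corresponding embeddings into $U$. We have shown that $\Psi[j]=[j']\Phi$ and $\Psi[j_*]=[j_*']$ in the homotopy category. Hence
\[
\Phi=[j']^{-1}[j_*'][j_*]^{-1}[j]=\kappa.\qedhere
\]
\end{proof}

\begin{cor}
The graded $\hbar$-Poisson algebra $H(A,J)=H(X(M),d_r)$ depends only on $(A,J)$, up to canonical isomorphism. An automorphism over $A$ that fixes the charge acts on it as the identity.
\end{cor}

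\section{Cohomology}\label{sec:cohomology}

We identify $H^0(A,J)$ with the reduced algebra, and compare the higher groups with the $\Ext$ groups used in \cite{sevostyanov}.

\begin{thm}\label{thm:h0}
We have $H^n(A,J)=0$ for $n<0$. As an $\hbar$-Poisson algebra,
\[
H^0(A,J)\cong(A/J)^J=\{a\in A:\{J,a\}\subset J\}/J.
\]
\end{thm}
\begin{proof}
The complex $C(M)$ of lemma \ref{lem:small} vanishes in negative degrees and is $A/J$ in degree zero. By \eqref{eq:bracket}, the differential of the class of $a$ is $\sum_i\{\delta e_i,a\}e_i^*$ modulo $J$, where $e_i$ runs over the basis of $M^{-1}$. These $\delta e_i$ generate $J$. By the Leibniz rule, $a$ is therefore closed exactly when $\{J,a\}\subset J$. The resulting bijection is induced by the projection $X^0\to A$. This projection preserves product and bracket, because $I\cap X^0$ is an ideal of $X^0$ for both by \eqref{eq:est}.
\end{proof}

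\begin{thm}
There is a homomorphism of graded algebras $H(A,J)\to\Ext_A(A/J,A/J)$ that becomes an isomorphism after inverting $\hbar$. If $A/J$ has no $\hbar$-torsion, it is bijective in degree zero, and in degree $n\geq1$ its kernel is annihilated by $\hbar^{n-1}$ and its cokernel by $\hbar^n$.
\end{thm}
\begin{proof}
Left multiplication on $X/I=T$ defines an algebra homomorphism
\[
\rho:X\to\End_A(T),\qquad\rho(x)t=\sum_\alpha\hbar^{\ell(\alpha)}x_\alpha\,\partial^\alpha t.
\]
The Leibniz rule gives $\rho(d_rx)=[\delta,\rho(x)]$. As $T$ is a free resolution of $A/J$, the complex $\End_A(T)$ computes the $\Ext$ algebra, and it maps quasi-isomorphically to $E=\Hom_A(T,A/J)$.

As graded spaces, $E=C(M)$. The composite $X\to E$ equals $\lambda\circ\pi_M$, where $\lambda$ multiplies the values on $\Sym^\ell(M)$ by $\hbar^\ell$. The map $\lambda:C(M)\to E$ is a chain map because $\pi_M$ is surjective. In degree $n$ only $\ell\leq n$ occurs, so $\hbar^n$ annihilates the kernel and cokernel of $\lambda$ in that degree. This proves the first claim. If $A/J$ has no $\hbar$-torsion, then $\lambda$ is injective, and the long exact sequence gives the rest.
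\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples, $P=\K[x_1,x_2,y_1,y_2]$ and $A=P[[\hbar]]$ is the Weyl algebra with $[x_i,y_j]=\hbar\delta_{ij}$.

\subsection{Scalings of the Plane}\label{sec:scaling}

Quantum BRST cohomology is not determined by the classical ideal. Let $\mu=x_1y_1+x_2y_2$ and $\lambda\in\K$. Since $A$ is a domain, one antighost $e$ of degree $-1$ and the charge $r_\lambda=(\mu-\lambda\hbar)e^*$ form a model for $\JJ_\lambda=(\mu-\lambda\hbar)A$. All these charges reduce to $\mu e^*$ modulo $\hbar$.

The derivation $\{\mu,-\}$ multiplies $x_i$ by $-1$ and $y_i$ by $1$. So $A$ is the sum of its kernel $A_0$ and of an $A_0$-submodule on which it is invertible. Theorem \ref{thm:h0} gives
\[
H^0(A,\JJ_\lambda)=A_0/(\mu-\lambda\hbar)A_0.
\]
For $\lambda=0$ this algebra has a $\K[\hbar]$-algebra homomorphism to $\K[[\hbar]]$, given by the action on constant functions with $y_i=-\hbar\,\partial/\partial x_i$. For any $\lambda$, such a homomorphism $\chi$ vanishes on brackets, hence on $x_1y_2$ and on $x_1y_1-x_2y_2$. Thus $\chi(x_iy_i)=\lambda\hbar/2$. The identity $(x_1y_2)(x_2y_1)=x_1y_1(x_2y_2-\hbar)$ then forces $\lambda(\lambda-2)=0$. So $H^0(A,\JJ_0)$ and $H^0(A,\JJ_1)$ are not isomorphic as $\K[\hbar]$-algebras.

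\subsection{Two Transversal Planes}\label{sec:planes}

The ideal $J\subset P$ generated by the four products $x_iy_j$ is coisotropic. It is the vanishing ideal of the union of the Lagrangian planes $x=0$ and $y=0$. We claim that it has no quantization in $A$.

A quantization $\JJ$ would contain elements $f_{ij}=x_iy_j+\hbar a_{ij}$, and therefore
\begin{align*}
f_{11}y_2-f_{12}y_1&=\hbar\,(a_{11}y_2-a_{12}y_1),\\
f_{11}x_2-f_{21}x_1&=\hbar\,\big((a_{11}+1)x_2-a_{21}x_1\big).
\end{align*}
Dividing by $\hbar$ and reducing modulo $\hbar$ gives two elements of $J$. Elements of $J$ have no linear terms. So the constant term of $a_{11}$ would be both $0$ and $-1$.

\subsection{Positive Characteristic}

The assumption on $\K$ is needed even for $\hbar=0$. Let $\K$ have characteristic $p>2$, and take $A=\K$ and $J=0$. The model $M=0$ has cohomology $\K$. Now take $z$ and $w$ of degrees $-2$ and $-3$, with $r=zw^*$. This is also a model, because $T$ is the Koszul complex of $z\in\K[z]$. Here $d_r=z\,\partial/\partial w\pm w^*\partial/\partial z^*$, so $(z^*)^p$ is closed. It is not exact, since all coboundaries lie in the ideal generated by $z$ and $w^*$.

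\section{Quantization}

We now start from a classical model and classify the quantizations of its charge. We then compare different classical models and quantize automorphisms.

\subsection{Quantum Algebra}

Let $A$ be a quantization of a Poisson algebra $P$, and let $(M,R)$ be a model of finite type for $(P,J)$. In this section $X$ denotes the algebra $X(M)$ over $P$, while $G$ and $T$ denote $X(M)$ and $T(M)$ over $A$. Each $\FF^pG^n$ and each $T^n$ is a product of copies of $A$, so it is $\hbar$-adically complete and has no $\hbar$-torsion. We have $G/\hbar G=X$. For the Weyl algebra, $G$ is the normally ordered algebra $G_\hbar$ of \cite[section 8.1]{ml}.

A \emph{quantization of $R$} is a lift $r\in G^1$ that solves the quantum master equation $[r,r]=0$, or equivalently $\{r,r\}=0$. We attach to it the right ideal $\JJ_r=\delta_rT^{-1}$.

\subsection{Solving the Quantum Master Equation}

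Call a submodule \emph{saturated} if the quotient has no $\hbar$-torsion. Kernels of $\delta$ are saturated.

\begin{rem}\label{rem:nakayama}
Let $B\subset T^{1-p}$ be saturated, with $\delta T^{-p}\subset B\subset\delta T^{-p}+\hbar T^{1-p}$. Then $B=\delta T^{-p}+\hbar B$. Iterating and using completeness, we get $B=\delta T^{-p}$.
\end{rem}

\begin{thm}\label{thm:qexist}
If $r$ is a quantization of $R$, then $\JJ_r$ is a quantization of $J$, and $(M,r)$ is a model for $(A,\JJ_r)$. Every quantization of $J$ arises in this way.
\end{thm}
\begin{proof}
Let $r$ be a quantization of $R$. Modulo $\hbar$, the complex $(T,\delta)$ resolves $P/J$. By remark \ref{rem:nakayama} it is exact in negative degrees, and $\JJ_r$ has image $J$. Suppose $\hbar a=\delta t$ with $a\in A$. Then $t$ is closed modulo $\hbar$, so $t=\delta t'+\hbar t''$ and $a=\delta t''$. Thus $\JJ_r$ is saturated.

Conversely, let $\JJ$ be a quantization of $J$. We construct approximate charges for $(A,\JJ)$ that lift the truncations of $R$. Choose a lift $r_{(1)}$ of $R_{(1)}$ with coefficients in $\JJ$. Then $\delta T^{-1}=\JJ$ by remark \ref{rem:nakayama}.

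Given the approximate charge of order $p-1$, let $\omega$ be as in lemma \ref{lem:obstruction}, and let $v$ be any lift of $R_{(p)}$ of ghost degree $p$. The element $\omega+\delta\circ v$ takes values in $B_{p-1}$. It vanishes modulo $\hbar$ because $\{R,R\}=0$. Since $B_{p-1}=\delta T^{1-p}$ is saturated, it equals $\hbar\,\delta\circ v'$ for some $v'\in G^1$ of ghost degree $p$. Set $r_{(p)}=v-\hbar v'$. By lemma \ref{lem:obstruction}, the master equation now holds modulo $\FF^{p+1}$, and $\delta T^{-p}\subset B_p$. Exactness of the classical resolution and remark \ref{rem:nakayama} give $\delta T^{-p}=B_p$.
\end{proof}

In particular, no model of finite type for the ideal of section \ref{sec:planes} admits a solution of the quantum master equation over the Weyl algebra.

\subsection{Uniqueness of the Solution}

\begin{thm}\label{thm:qunique}
Two quantizations $r,r'$ of $R$ have the same ideal if and only if $r'=gr$ for an automorphism $g$ of $G$ over $A$ with $g\equiv\id\pmod\hbar$.
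\end{thm}
\begin{proof}
One direction is lemma \ref{lem:transport}. Assume $\JJ_r=\JJ_{r'}$ and $r'-r\in\hbar\FF^p$, which holds for $p=1$. Suppose $(r'-r)_{(p)}=\hbar^kv$ with $k\geq1$. By lemma \ref{lem:difference} and saturation, $v=\delta_r\circ b$ for some $b\in G^0$ of ghost degree $p$.

The series $\exp(-\hbar^k\ad_b)$ converges $\hbar$-adically. By \eqref{eq:est} it defines an automorphism over $A$ that is the identity on $G^n/\FF^{p-|n|}$. By lemma \ref{lem:delta}(1),
\[
\exp(-\hbar^k\ad_b)\,r\equiv r+\hbar^kv\equiv r'\pmod{\hbar^{2k}\FF^p+\hbar\FF^{p+1}}.
\]
Repeat this step with $k=1,2,4,\dots$. The products converge $\hbar$-adically to an automorphism $g_p$ with the same properties, and $r'-g_pr\in\hbar\FF^{p+1}$. Replace $r$ by $g_pr$ and continue with $p+1$. Remark \ref{rem:product} yields $g$.
\end{proof}

Combining theorems \ref{thm:main}, \ref{thm:qexist} and \ref{thm:qunique} with lemma \ref{lem:transport}, we obtain the comparison asked for in \cite{ml}.

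\begin{cor}
For every model $(M,R)$ of finite type for $(P,J)$, the map $r\mapsto\JJ_r$ is a bijection from quantizations of $R$, up to the automorphisms of theorem \ref{thm:qunique}, to quantizations of $J$. Quantizations $r$ and $r'$ of any two such models are stably equivalent if and only if $\JJ_r=\JJ_{r'}$. In that case their quantum BRST complexes are canonically isomorphic in the homotopy category.
\end{cor}

Section \ref{sec:scaling} shows that the last conclusion can fail when the ideals differ.

\subsection{Quantizing Automorphisms}

The approach proposed in \cite[section 8.3.6]{ml} was to quantize the Poisson automorphisms of $X$ that are the identity on $P$ modulo $I$. We did not need this, but it can always be done, by a formal Darboux argument.

\begin{thm}
Every automorphism $\Phi$ of $X$ over $P$ lifts to an automorphism of $G$ over $A$.
\end{thm}
\begin{proof}
Let $V$ be the span of the ghosts and antighosts. It acts on $X$ as an abelian graded Lie algebra, through the partial derivatives $\{\xi,-\}$. We claim that its Chevalley--Eilenberg cohomology satisfies $H^0=P$ and $H^i=0$ for $i>0$.

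Choose dual bases $\xi_a,\xi^a$ of $V$ such that $\EE=\sum_a\xi^a\{\xi_a,-\}$ counts the variables in each term. For a homogeneous cochain $f$ put $(\tau f)(\dots)=\sum_a\pm\xi^af(\xi_a,\dots)$, with Koszul signs. This sum converges, because $M$ has finite type and the degree of one of the two factors tends to $+\infty$ with $|\deg\xi_a|$. Cartan's formula gives $d\tau+\tau d=\EE+i$ on $i$-cochains. This operator is invertible for $i>0$ and has kernel $P$ for $i=0$, which proves the claim. Transporting by $\Phi$, we get the same statement for the action by $\{\Phi\xi,-\}$, with $H^0=\Phi(P)$.

Let $E:V\to G$ be a graded linear lift of $\Phi|_V$. Then $\{E\xi,E\eta\}=\{\xi,\eta\}+\hbar^kf(\xi,\eta)$ with $k\geq1$. By the Jacobi identity, $f$ is a $2$-cocycle modulo $\hbar$. So it is congruent to $d\theta$ for some $\theta:V\to G$. Replacing $E$ by $E-\hbar^k\theta$ increases $k$. In the limit we obtain $\{E\xi,E\eta\}=\{\xi,\eta\}$.

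Let $A'=\{x\in G^0:\{EV,x\}=0\}$. This is a complete saturated subalgebra whose image in $X$ lies in $\Phi(P)$. If $x\in G^0$ lifts an element of $\Phi(P)$, then $\{E\xi,x\}=\hbar^k\theta(\xi)$ with $k\geq1$, and $\theta$ is a $1$-cocycle modulo $\hbar$. Since $H^1=0$, successive corrections move $x$ into $A'$. Hence $A'/\hbar A'=\Phi(P)$. The projection $A'\subset G^0\to A$ is a homomorphism that is bijective modulo $\hbar$, so it is bijective. Let $\psi$ be its inverse.

The maps $\psi$ and $E$ define a homomorphism from the subalgebra of finite sums to $G$. It preserves the filtration, because the image of $e^{*\alpha}$ has degree $|\alpha|$ and $\FF^{|\alpha|}$ is a left ideal. So it extends to $G$, and the extension reduces to $\Phi$. It is bijective on each $\FF^pG^n$, since this holds modulo $\hbar$. Thus it is an automorphism over $A$.
\end{proof}

\appendix

\section{Graded $\hbar$-Poisson Algebras}\label{sec:app}

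\subsection{Normal Ordering}

Let $W$ be the graded Weyl algebra over $\K[\hbar]$ with generators $e_i,e_i^*$ and relations
\[
[e_i^*,e_j]=\hbar\delta_{ij},\qquad[e_i,e_j]=[e_i^*,e_j^*]=0.
\]
By the Poincar\'e--Birkhoff--Witt theorem it is free on the monomials $e^\beta e^{*\alpha}$. It is graded commutative modulo $\hbar$, so $\hbar^{-1}[-,-]$ makes it a graded $\hbar$-Poisson algebra. The algebra $X_0=A\otimes_{\K[\hbar]}W$ is the dense subspace of finite sums in $X$. On it we define
\[
\{au,bv\}=\{a,b\}\,uv+ba\,\{u,v\}\qquad(a,b\in A,\ u,v\in W).
\]

Moving ghosts to the right expresses the product of $X_0$ as
\begin{equation}\label{eq:product}
xy=\sum_{\alpha,\beta}\sum_{\nu\leq\alpha}\pm\binom\alpha\nu\hbar^{\ell(\nu)}\,x_\alpha\,(\partial^\nu y_\beta)\,e^{*(\alpha-\nu)}e^{*\beta}.
\end{equation}
The signs are Koszul signs, and the sign is $+$ for $\nu=\alpha$. Let $x\tr y$ be the same sum over $\nu\neq0$, with $\hbar^{\ell(\nu)-1}$ in place of $\hbar^{\ell(\nu)}$. Let $\{x,y\}_A$ be the sum of the terms with $\nu=0$, with the product of $A$ replaced by its bracket. Writing $uv$ and $\{u,v\}$ in normal order and using $\hbar\{a,b\}+ba=ab$ gives \eqref{eq:bracket} on $X_0$.

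\begin{lem}
Formulas \eqref{eq:bracket} and \eqref{eq:product} define continuous maps $X^n\times X^m\to X^{n+m}$. They make $X$ a graded $\hbar$-Poisson algebra that does not depend on the basis of $M$.
\end{lem}
\begin{proof}
We first check the axioms on $X_0$. Let $\epsilon=(-1)^{\deg u\deg v}$. For $a,b,c\in A$ and $u,v,w\in W$, direct expansion gives
\begin{align*}
[au,bv]&=[a,b]\,uv+ba\,[u,v]=\hbar\{au,bv\},\\
\{au,bv\}+\epsilon\{bv,au\}&=\{a,b\}[u,v]-[a,b]\{u,v\}=0,\\
\{au,bv\,cw\}-\{au,bv\}cw-\epsilon\,bv\{au,cw\}&=b\big(\{a,c\}[u,v]-[a,c]\{u,v\}\big)w=0.
\end{align*}
The Jacobiator is therefore graded alternating and a derivation in each argument. It vanishes on three elements of $A$. It also vanishes on generators that include a ghost or antighost, since then every double bracket is zero. So it vanishes identically.

The coefficient of $e^{*\gamma}$ in \eqref{eq:product} involves only the finitely many $y_\beta$ with $\beta\leq\gamma$. Given these, it involves only the finitely many $x_\alpha$ with $\alpha=\gamma-\beta+\nu$ and $\partial^\nu y_\beta\neq0$. So it is defined and locally constant on $X^n\times X^m$. The same holds for each term of \eqref{eq:bracket}. The axioms extend to $X$ by density.

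A second basis of $M$ and its dual functionals are elements of $X$ that satisfy the same relations. Hence the structures defined by the two bases agree on the finite sums for the second basis, and these are dense.
\end{proof}

\subsection{Compatibility of Filtration and Bracket}

\begin{lem}\label{lem:filtration}
The estimates \eqref{eq:est} hold. For $u\in X^1$ and $y\in\FF^q$ we have $u\tr y\equiv\delta_u\circ y\pmod{\FF^{q+1}}$.
\end{lem}
\begin{proof}
A term of \eqref{eq:product} has ghost degree $|\alpha|+|\beta|-|\nu|$. If it is nonzero and $y\in X^m$, then $|\nu|\leq|\alpha|$ and $|\nu|\leq-\deg y_\beta=|\beta|-m$. This gives \eqref{eq:est}. The ghost degree equals $|\beta|$ only for $\nu=\alpha$, and these terms of $u\tr y$ add up to $\delta_u\circ y$.
\end{proof}

\subsection{Restriction and Extension}

\begin{lem}\label{lem:tangent}
For a graded subspace $M\subset U$, the elements tangent to $M$ form a closed $\hbar$-Poisson subalgebra of $X(U)$. Restriction is a continuous surjective homomorphism from it to $X(M)$.
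\end{lem}
\begin{proof}
Extend a basis of $M$ to one of $U$. Let $x$ and $y$ be tangent to $M$, and let $\gamma$ involve only indices of $M$. Consider a term of \eqref{eq:product} that contributes to $e^{*\gamma}$. Then $\beta$ involves only indices of $M$, so $y_\beta\in T(M)$. Hence $\nu$, and then $\alpha$, involve only indices of $M$. So the coefficient is the one computed from $x|_M$ and $y|_M$. The same argument applies to each term of \eqref{eq:bracket}. The other claims follow from the definitions.
\end{proof}

\begin{lem}\label{lem:extension}
An isomorphism $\Phi:X(M)\to X(M')$ over $A$ extends to an isomorphism $X(M\oplus L)\to X(M'\oplus L)$ over $A$ that fixes the ghosts and antighosts of $L$.
\end{lem}
\begin{proof}
Let $f_j$ be a basis of $L$. An element of $X(M\oplus L)^n$ is a series $\sum y_{\lambda\beta}f^\lambda f^{*\beta}$ with homogeneous $y_{\lambda\beta}\in X(M)$. Apart from degrees, the only condition is that for fixed $\alpha$ and $\beta$, the coefficient $(y_{\lambda\beta})_\alpha$ vanishes for almost all $\lambda$. We map this element to $\sum\Phi(y_{\lambda\beta})f^\lambda f^{*\beta}$.

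Fix $\beta$ and a ghost monomial $\alpha'$ of $M'$. The coefficient $\Phi(y_{\lambda\beta})_{\alpha'}$ can be nonzero only if $n-|\beta|\leq\deg y_{\lambda\beta}\leq|\alpha'|$. By continuity of $\Phi$ in these finitely many degrees, it is a linear function of finitely many coefficients $(y_{\lambda\beta})_\alpha$, with the set of $\alpha$ independent of $\lambda$. So the extension is well defined and continuous. It preserves product and bracket on the dense subalgebra generated by $X(M)$ and the $f_j,f_j^*$, and hence everywhere. Its inverse is the extension of $\Phi^{-1}$.
\end{proof}

\end{document}
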